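# Group gradings on restricted simple Lie algebras: the Hamiltonian, contact and E-type cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all group gradings on the restricted Hamiltonian and contact Lie algebras over an algebraically closed field of characteristic $p>3$. The Hamiltonian case was left open by Bahturin and Kochetov. Apart from $H(2;\underline1)^{(2)}$, each of these algebras has infinitely many inequivalent fine gradings. We also classify the fine gradings on the simple Lie algebras $E_6,E_7,E_8$ in every positive characteristic. This completes the classification of fine gradings on restricted simple Lie algebras for $p>5$.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. The support of a group grading on a finite-dimensional simple Lie algebra generates a finitely generated abelian group. All grading groups below are of this kind and are written additively.

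Two $G$-gradings are *isomorphic* if an automorphism matches their components degree by degree. Two gradings are *equivalent* if an automorphism matches their sets of components. A grading is *fine* if no group grading properly refines it.

For $p>3$, the restricted simple Lie algebras are the classical ones (types $A$ to $G$), the algebras
$$W(m;\underline1),\quad S(m;\underline1)^{(1)},\quad H(2r;\underline1)^{(2)},\quad K(2r+1;\underline1)^{(1)},$$
and, for $p=5$, the Melikyan algebra of dimension 125 [BW, PS].

### Previous results

- Gradings on types $A$–$D$, $G_2$ and $F_4$ are known for $p>3$; see [EK1].
- Bahturin and Kochetov [BK] classified the gradings on $W$, $S$ and $H(2;\underline1)^{(2)}$. They left $H(2r;\underline1)^{(2)}$ with $r>1$ as an open problem, and did not treat $K$. McGraw [M] described the gradings on $H$ and $K$ by groups without $p$-torsion.
- In characteristic zero, each of $E_6,E_7,E_8$ has 14 fine gradings, by work of Draper–Viruel, Yu and Elduque [DV, Y, E].
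- In characteristic $p$, Kochetov and Yadav [KY] recently classified the gradings by *cyclic* groups on all classical simple Lie algebras. Larsen [La] compared homomorphisms from finite groups of order prime to $p$ into semisimple groups in characteristics $0$ and $p$.

I know of no previous classification of the fine gradings on $H(2r;\underline1)^{(2)}$ with $r>1$, on $K$, or on type $E$ in characteristic $p$.

### New results

For an elementary abelian $p$-group $P$, write $P_k=P\otimes_{\mathbb F_p}k$. Fix $r\ge1$. A **datum** of type $H$ or $K$ for $G$ consists of the following.

1. An elementary abelian $p$-subgroup $P\subseteq G$. Let $s\ge0$ be its rank.
2. In type $H$, an element $c\in G$, with image $\bar c\in G/P$. In type $K$, only an element $\bar c\in G/P$.
3. A vector space $\ell$ of dimension $e\le1$. If $\bar c\ne0$, then $\ell=0$. If $\bar c=0$, then $\ell$ is a subspace of $c\wedge P_k\subseteq\Lambda^2P_k$ in type $H$, and of $P_k$ in type $K$.
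4. A function $\kappa:G/P\to\mathbb Z_{\ge0}$ with sum $2r$, such that:
   - $\kappa(g)=\kappa(\bar c-g)$, and $\kappa(g)$ is even when $2g=\bar c$;
   - $\kappa(0)\ge s$ if $\bar c\ne0$, and $\kappa(0)\ge2(s-e)$ if $\bar c=0$.

**Theorem A.** Let $p>3$. The isomorphism classes of $G$-gradings on $H(2r;\underline1)^{(2)}$ correspond bijectively to the data of type $H$. Those on $K(2r+1;\underline1)^{(1)}$ correspond bijectively to the data of type $K$.

Explicit representatives are given in Section 4.

**Theorem B.** Let $p>3$. The equivalence classes of fine gradings on these algebras are the following, without repetition.

- On either algebra, one class for each $0\le s\le r$.
- On $H(2r;\underline1)^{(2)}$, for each $2\le s\le r+1$, further classes parametrized by $\mathbb P^{s-2}(k)/\mathrm{GL}_{s-1}(\mathbb F_p)$.
- On $K(2r+1;\underline1)^{(1)}$, for each $1\le s\le r+1$, further classes parametrized by $\mathbb P^{s-1}(k)/\mathrm{GL}_{s}(\mathbb F_p)$.

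In every case the universal group is $\mathbb Z_p^s\times\mathbb Z^{r+1-s}$, where $\mathbb Z_n=\mathbb Z/n\mathbb Z$. In particular, there are infinitely many classes, except on $H(2;\underline1)^{(2)}$.

**Theorem C.** Let $L_k$ be the classical simple Lie algebra of type $X$ over $k$, that is, the Chevalley algebra modulo its centre. Assume that $p>3$ or that $X\in\{E_6,E_7,E_8\}$.

1. There are injections $\Lambda_G$ from the isomorphism classes of $G$-gradings on $L_k$ to those on $L_{\mathbb C}$, compatible with homomorphisms of grading groups. The image consists of the gradings induced from gradings by groups without $p$-torsion.
2. If $(X,p)\ne(E_6,2)$, then $\Lambda$ identifies the equivalence classes of fine gradings on $L_k$ with those on $L_{\mathbb C}$ whose universal group has no $p$-torsion. Universal groups and Weyl groups are preserved.
3. For $p=2$, the algebra $E_6$ has three fine gradings, with universal groups $\mathbb Z^6$, $\mathbb Z^2\times\mathbb Z_3^2$ and $\mathbb Z_3^4$.

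The numbers of fine gradings up to equivalence are:

| | $p=2$ | $p=3$ | $p=5$ | $p\ge7$ |
|---|---|---|---|---|
| $E_6$ | 3 | 10 | 14 | 14 |
| $E_7$ | 2 | 12 | 14 | 14 |
| $E_8$ | 4 | 11 | 13 | 14 |

Together with [BK, EK1], these theorems classify the fine gradings on **every restricted simple Lie algebra for $p>5$**. For $p=5$ only the Melikyan algebra remains; it is not treated here.

### Method

We follow the approach of Daza-García, Elduque and Tang to cross products [DET]. They compute the automorphism group scheme and classify the maps into it from diagonalizable group schemes. For $(n-1)$-fold products, this scheme need not be smooth and preserves a form up to a multiplier. A grading then makes the form homogeneous, and is classified by a symmetric dimension function.

Here the form is a differential form, and $(c,\kappa)$ is the analogue of their invariant. The additional invariants $P$ and $\ell$ arise because the group scheme moves the closed point of the underlying space.

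We use the following standard dictionary [EK1, §1.4]. Put $D(G)=\operatorname{Spec}k[G]$. Isomorphism classes of $G$-gradings on $L$ correspond to $\operatorname{Aut}(L)$-conjugacy classes of homomorphisms $D(G)\to\mathbf{Aut}(L)$. Equivalence classes of fine gradings correspond to conjugacy classes of maximal diagonalizable subgroup schemes. The universal group $U$ is the character group of that subgroup scheme. The Weyl group is the stabilizer in $\operatorname{Aut}(U)$ of the isomorphism class of the $U$-grading.

## 2. Automorphism group schemes

In Sections 2–4 we assume $p>3$. Let
$$O=k[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p).$$
Let $\mathfrak m$ be its maximal ideal, $W=\operatorname{Der}O$, and $\Omega^\bullet$ its de Rham complex. Write $\beta(0)$ for the class of a form $\beta$ modulo $\mathfrak m\Omega^\bullet$. A **structure** on $O$ is a subspace $\mathcal S$ of one of two kinds.

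- Type $H$, with $m=2r$: $\mathcal S=k\omega$, where $\omega$ is an exact 2-form and $\omega(0)$ is nondegenerate.
- Type $K$, with $m=2r+1$: $\mathcal S=O\alpha$, where $\alpha$ is a 1-form, $\alpha(0)\ne0$, and $(d\alpha)(0)$ is nondegenerate on $\ker\alpha(0)$.

The *standard* structures are given by $\omega=\sum du_j\wedge dv_j$ and $\alpha=dz+\sum u_j\,dv_j$. For these forms, $H(2r;\underline1)^{(2)}$ is the second derived algebra of $\{X\in W:\mathcal L_X\omega=0\}$, and $K(2r+1;\underline1)^{(1)}$ is the derived algebra of
$$K=\{X\in W:\mathcal L_X\alpha\in O\alpha\}.$$

**Lemma 2.1.** Let $J$ be an ideal of $O$, and consider any structure.

(a) In type $H$, every element of $d(J\Omega^1)$ equals $\mathcal L_X\omega$ for some $X\in JW$.

(b) In type $K$, every element of $J\Omega^1+dJ$ equals $\mathcal L_X\alpha+h\alpha$ for some $X\in JW$ and $h\in J$.

*Proof.* (a) The map $X\mapsto\iota_X\omega$ is an $O$-linear isomorphism $W\to\Omega^1$, and $\mathcal L_X\omega=d\iota_X\omega$.

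(b) By Nakayama's lemma, $(Y,h)\mapsto\iota_Yd\alpha+h\alpha$ is an $O$-linear isomorphism $\ker\alpha\oplus O\to\Omega^1$. For $Y\in\ker\alpha$ we have $\iota_Yd\alpha=\mathcal L_Y\alpha$. This accounts for $J\Omega^1$. There is also a unique $R\in W$ with $\alpha(R)=1$ and $\iota_Rd\alpha=0$, and $\mathcal L_{fR}\alpha=df$. ∎

**Proposition 2.2.** Let $L$ be $H(2r;\underline1)^{(2)}$ or $K(2r+1;\underline1)^{(1)}$. Let $\mathbf S\subseteq\mathbf{Aut}(O)$ be the scheme-theoretic stabilizer of the standard structure. Then the natural map $\mathbf S\to\mathbf A:=\mathbf{Aut}(L)$ is an isomorphism.

*Proof.* Type $H$ is proved in [BK, §3]. For type $K$ we use the same strategy, which goes back to Allen–Sweedler and Waterhouse, with a short obstruction computation. Compare also Skryabin's work on forms [Sk].

The map is bijective on $k$-points and on Lie algebras, and $\operatorname{Lie}\mathbf S=K$ [Str, Theorems 7.3.2 and 7.1.2]. So it is a closed embedding, and $\mathbf S_{\rm red}=\mathbf A_{\rm red}$. Put $K_{(0)}=K\cap\mathfrak mW$.

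*Step 1: $K_{(0)}\subseteq\operatorname{Lie}\mathbf A_{\rm red}$.* The smooth group $O^\times\rtimes\operatorname{Aut}(O)$ has Lie algebra $O\oplus\mathfrak mW$ and acts on $\Omega^1=\mathfrak m\Omega^1+d\mathfrak m$. By Lemma 2.1(b), its orbit map at $\alpha$ has surjective differential. Hence the stabilizer of $\alpha$ is smooth. It maps into $\mathbf S_{\rm red}$, and its Lie algebra projects onto $K_{(0)}$.

*Step 2: the obstruction.* Call $X\in K$ *integrable* if $L\otimes k[\epsilon]/(\epsilon^{p+1})$ has an automorphism congruent to $1+\epsilon\operatorname{ad}X$ modulo $\epsilon^2$. The integrable elements form an $\mathbf S(k)$-stable subspace, which contains $K_{(0)}$ by Step 1. We claim that it equals $K_{(0)}$.

The classes of $\partial_z$, $\partial_{v_j}$ and $\partial_{u_j}-v_j\partial_z$ form a basis of $K/K_{(0)}$. They have distinct weights for the diagonal torus of $\mathbf S$. The substitution $(u_j,v_j,z)\mapsto(v_j,-u_j,z+u_jv_j)$ preserves $\alpha$ and exchanges the $u_j$ and $v_j$ directions. So if the claim fails, $\partial_w$ is integrable for some $w\in\{z,v_1,\dots,v_r\}$.

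For $f\in k[w]/(w^p)$ put
$$e_f=\begin{cases}f\partial_{v_j}-f'u_j\partial_{u_j}&\text{if }w=v_j,\\ f\partial_z+f'\sum_ju_j\partial_{u_j}&\text{if }w=z.\end{cases}$$
Then $e_f\in K$ and $[e_f,e_g]=e_{fg'-f'g}$. These elements form a copy of the simple algebra $W(1;1)$, so they lie in $L$.

Let $D=\operatorname{ad}e_1=\operatorname{ad}\partial_w$, and let $\varphi$ be an automorphism with linear term $D$. For any derivation $D'$, the truncated exponential $\sum_{n<p}\epsilon^{in}D'^n/n!$ is an automorphism modulo $\epsilon^{ip}$. Multiplying $\varphi$ successively by such exponentials with $i\ge2$, we may assume
$$\varphi=\sum_{n<p}\epsilon^nD^n/n!+\epsilon^p\delta$$
for some linear map $\delta:L\to L$.

The elements $a=e_{w^2}$ and $b=e_{w^{p-1}}$ commute and lie in $\mathfrak m^2W$. The coefficient of $\epsilon^p$ in $[\varphi a,\varphi b]=0$ gives
$$0=[\delta a,b]+[a,\delta b]+[e_{2w},e_1]+[e_1,e_{-w}]=[\delta a,b]+[a,\delta b]-3\partial_w.$$
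The first two terms lie in $\mathfrak mW$ and the last does not. This contradiction proves the claim.

*Step 3: conclusion.* By the structure theorem for algebraic group schemes over perfect fields [DG, III, §3, no. 6], the completed local ring of $\mathbf A$ at the identity has the form
$$k[[\tau_1,\dots,\tau_d,\zeta_1,\dots,\zeta_l]]/(\zeta_1^{p^{n_1}},\dots,\zeta_l^{p^{n_l}}),\qquad n_i\ge1.$$
If some $n_i\ge2$, send $\zeta_i$ to $\epsilon$ and the other variables to $0$. This gives an integrable element outside $\operatorname{Lie}\mathbf A_{\rm red}$, contrary to Steps 1 and 2. So all $n_i=1$, and the ring is free of rank $p^l$ over $k[[\tau_1,\dots,\tau_d]]$.

The completed local ring of $\mathbf S$ is a quotient with the same dimension and embedding dimension. By the same structure theorem, it has length at least $p^l$ at its generic point. The kernel of the quotient map therefore vanishes generically, and hence vanishes by freeness. Since $\mathbf S(k)=\mathbf A(k)$, translation gives $\mathbf S=\mathbf A$. ∎

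Thus gradings on $L$ are the same as gradings on $O$ for which the standard structure is a graded subspace of $\Omega^\bullet$.

## 3. A graded Darboux theorem

Fix a $G$-grading on $O$. It induces gradings on $W$ and $\Omega^\bullet$, and $d$ has degree zero. We first recall its description from [BK]. Put
$$P=\{g:O_g\not\subseteq\mathfrak m\},\qquad I=\bigoplus_g(O_g\cap\mathfrak m).$$
The set $P$ of degrees of homogeneous units is a subgroup. It is killed by $p$, because $p$-th powers in $O$ are scalars.

Choose a basis $b_1,\dots,b_s$ of $P$ and elements $y_i\in O_{b_i}$ with $y_i\equiv1\pmod{\mathfrak m}$. Then $y_i^p=1$, the $y_i$ generate a copy of $k[P]$, and $O=k[P]\oplus I$. Complete the $y_i-1$ to a basis of $\mathfrak m/\mathfrak m^2$ by homogeneous elements $x_j\in I$. Comparing dimensions gives
$$O=k[P]\otimes k[x_1,\dots,x_{m-s}]/(x_j^p),\qquad I=(x_1,\dots,x_{m-s}).$$

The forms $\theta_i=dy_i/y_i$ have degree zero. Together with the $dx_j$, they are a homogeneous $O$-basis of $\Omega^1$. Consequently:

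$$\text{a homogeneous form }\beta\text{ with }\beta(0)=0\text{ lies in }I\Omega^\bullet.\tag{1}$$

For $\lambda=\sum\lambda_ib_i\in P_k$, write $\theta_\lambda=\sum\lambda_i\theta_i$.

The cotangent space $V=\Omega^1/\mathfrak m\Omega^1$ is graded by $G/P$. The identification $O/I=k[P]$ is canonical, since we normalize homogeneous units to be $1$ modulo $\mathfrak m$. It gives a canonical surjection
$$\pi:V\to P_k,\qquad\theta_i(0)\mapsto b_i,\quad dx_j(0)\mapsto0.$$
Put $T=V^*$ and $T_g=(V_g)^*$. Then $\pi$ embeds $\mathfrak t:=P_k^*$ in $T_0$.

Multiplying the $x_j$ by monomials in the $y_i$ shows that, for every $g\in G$,
$$I_g\to(\ker\pi)_{g+P},\quad f\mapsto df(0),\quad\text{is surjective.}\tag{2}$$

**Lemma 3.1.** Let $O,O'$ be two such graded algebras with the same $P$. Every $G/P$-graded isomorphism $\psi:V\to V'$ with $\pi'\psi=\pi$ is induced by a $G$-graded algebra isomorphism $O\to O'$.

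*Proof.* Use the same basis of $P$ for both algebras. By (2), we can send $x_j$ to an element of $I'$ of the same degree, and $y_i$ to an element of $y_i'+I'_{b_i}$, with the differentials at $0$ prescribed by $\psi$. The relations $x_j^p=0$ and $y_i^p=1$ are preserved. The resulting homomorphism is bijective on cotangent spaces, so it is surjective, hence bijective. ∎

The next lemma is an analogue of the equivariant theorems of Moser–Weinstein and Gray. An open-orbit argument replaces the integration of vector fields.

**Lemma 3.2.**

(a) Let $\omega,\omega'$ be homogeneous of degree $c$ and define structures of type $H$. If $\omega(0)=\omega'(0)$, then a graded automorphism of $O$ takes $\omega$ to $\omega'$.

(b) Let $\alpha,\alpha'$ be homogeneous of degree $c$ and define structures of type $K$. If $\alpha(0)=\alpha'(0)$ and $d\alpha(0)=d\alpha'(0)$, then a graded automorphism takes $O\alpha$ to $O\alpha'$.

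*Proof.* Put $B=\{\beta\in\Omega^1_c:\beta(0)=0,\ d\beta(0)=0\}$. Give $x_j$ and $dx_j$ weight 1, and give $y_i$ and $\theta_i$ weight 0. This weight grading is compatible with $d$ and with the $G$-grading.

We first show that
$$B\subseteq I^2\Omega^1+d(I^2).\tag{3}$$
Let $\beta\in B$. By (1), $\beta\in I\Omega^1$ and $d\beta\in I\Omega^2$. The weight-one part of $\beta$ is $\sum x_j\gamma_j$, where the $\gamma_j$ are forms on $k[P]$. Its differential is $\sum dx_j\wedge\gamma_j$ modulo $I\Omega^2$, so all $\gamma_j$ vanish. Hence
$$\beta\equiv\sum f_{ij}x_i\,dx_j\pmod{I^2\Omega^1},\qquad f_{ij}\in k[P].$$
Now $d\beta\in I\Omega^2$ forces $f_{ij}=f_{ji}$. So $\beta\equiv d\bigl(\frac12\sum f_{ij}x_ix_j\bigr)$ modulo $I^2\Omega^1$, which proves (3).

Next, every exact $\eta\in\Omega_c^2$ with $\eta(0)=0$ lies in $dB$. Indeed, $\eta\in I\Omega^2$, so its weight-zero part vanishes. Its weight-one part has the form $\sum x_j\eta_j$ and is closed, so it vanishes by the computation above. Therefore $\eta$ has a primitive of degree $c$ involving only weights at least 2. This primitive lies in $B$.

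Let $N$ be the algebraic group of graded automorphisms of $O$ inducing the identity on $O/I^2$. Its elements are obtained by adding to each generator $x_j,y_i$ an arbitrary element of $I^2$ of the same degree. So $N$ is an affine space as a variety, and $\operatorname{Lie}N=(I^2W)_0$.

(a) The exact 2-forms of degree $c$ with value $\omega(0)$ make up the affine space $\omega+dB$. The group $N$ acts on it, and all its points are nondegenerate forms. Apply (3) and Lemma 2.1(a) with $J=I^2$, and take homogeneous components. This shows that the orbit map at every point has surjective differential. So all orbits are open. An affine space is irreducible, so there is only one orbit.

(b) The group $(1+(I^2)_0)\rtimes N$ acts on $\alpha+B$, with the first factor acting by multiplication. By (3) and Lemma 2.1(b), all orbits are again open, so there is only one. ∎

**Lemma 3.3.** Let $E,E'$ be $G/P$-graded spaces with the same dimension function. Suppose each has a nondegenerate alternating form pairing degree $g$ only with degree $\bar c-g$. Then any isometry from a subspace of $E_0$ onto a subspace of $E'_0$ extends to a graded isometry $E\to E'$.

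*Proof.* The space $E$ is the orthogonal sum of the hyperbolic spaces $E_g\oplus E_{\bar c-g}$ with $2g\ne\bar c$ and the symplectic spaces $E_g$ with $2g=\bar c$. Each summand is determined by its dimension, so only the one containing $E_0$ matters. If $\bar c=0$, use Witt's extension theorem. Otherwise, extend the given map to any linear isomorphism $E_0\to E_0'$, and use its inverse transpose in degree $\bar c$. ∎

## 4. Proofs of Theorems A and B

A *graded pair* is a $G$-grading on $O$ together with a structure $\mathcal S$ that is a graded subspace. We classify graded pairs up to isomorphism.

### The datum of a graded pair

The subgroup $P$ was defined in Section 3. A homogeneous 1-form of degree $c$ on $O/I=k[P]$ is zero if $c\notin P$. If $c\in P$, it equals $y^c\theta_\lambda$ for some $\lambda\in P_k$, where $y^c$ is the monomial of degree $c$. Moreover,
$$d(y^c\theta_\lambda)=y^c\,\theta_c\wedge\theta_\lambda.\tag{4}$$

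*Type $H$.* The form $\omega$ is homogeneous. Put
$$c=\deg\omega,\qquad\kappa(g)=\dim T_g,\qquad\ell=k\cdot\omega(0)|_{\mathfrak t}\subseteq\Lambda^2P_k.$$
Since $\omega$ has a primitive of degree $c$, the remarks above show that $\ell=0$ if $c\notin P$, and $\ell\subseteq c\wedge P_k$ otherwise.

The form $\omega(0)$ pairs $T_g$ with $T_{\bar c-g}$. This gives the symmetry and parity conditions on $\kappa$. The subspace $\mathfrak t\subseteq T_0$ has dimension $s$, and the form has rank $2e$ on it. So $\kappa(0)\ge s$. If $\bar c=0$, then $T_0$ is symplectic, and $\kappa(0)\ge2e+2(s-2e)=2(s-e)$.

*Type $K$.* Some homogeneous component of $\alpha$ is nonzero at $0$. This component lies in $O\alpha$, so it generates $O\alpha$. We may therefore take $\alpha$ homogeneous, and it is then unique up to a homogeneous unit. Put
$$\bar c=\deg\alpha+P,\qquad C=\ker\alpha(0)\subset T,\qquad\kappa(g)=\dim C_g,\qquad\ell=k\,\pi(\alpha(0)).$$
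These do not depend on the choice of $\alpha$.

Fix a representative $c$ of $\bar c$, taking $c=0$ if $\bar c=0$. Multiply $\alpha$ by a monomial in the $y_i$ so that it has degree $c$. Its image on $k[P]$ is then $0$ or $\theta_\lambda$, and is closed in either case. So $\mathfrak t$ is isotropic for $d\alpha(0)$. The graded symplectic space $C$ thus contains the isotropic subspace $\mathfrak t\cap C\subseteq C_0$ of dimension $s-e$. This gives the conditions on $\kappa$.

### The datum determines the pair

Consider two pairs with the same datum.

In type $H$, rescale $\omega'$ so that $\omega(0)$ and $\omega'(0)$ agree on $\mathfrak t$. Lemma 3.3 gives a graded isometry $T\to T'$ that is the identity on $\mathfrak t$. By Lemma 3.1, we may then assume that $O=O'$ as graded algebras and that $\omega(0)=\omega'(0)$. Lemma 3.2(a) finishes the proof.

In type $K$, take $\alpha$ and $\alpha'$ of the same degree $c$ as above. We have $T=kR\oplus C$, where $R\in T_{\bar c}$ spans the radical of $d\alpha(0)$ and satisfies $\alpha(0)(R)=1$. If $\ell=0$, then $\mathfrak t\subseteq C$.

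If $\ell\ne0$, then $c=0$, and we normalize further. Rescale so that $\pi(\alpha(0))=\pi'(\alpha'(0))=\lambda$. Fix $\xi\in\mathfrak t$ with $\xi(\lambda)=1$. The covector $\eta=\iota_\xi d\alpha(0)$ has degree zero and vanishes on $\mathfrak t$. By (2), $\eta=df(0)$ for some $f\in I_0$. Replacing $\alpha$ by $(1+f)\alpha$ adds $\eta\wedge\alpha(0)$ to $d\alpha(0)$, and
$$\iota_\xi\bigl(d\alpha(0)+\eta\wedge\alpha(0)\bigr)=\eta-\eta=0.$$
So we may assume $R=\xi$, and likewise $R'=\xi$.

In both cases, Lemma 3.3 gives a graded isometry $C\to C'$ that is the identity on $\mathfrak t\cap C$. Extend it by $R\mapsto R'$. The extension is the identity on $\mathfrak t$, and it matches $\alpha(0),d\alpha(0)$ with $\alpha'(0),d\alpha'(0)$. Lemmas 3.1 and 3.2(b) finish the proof.

### Every datum occurs

Write $[g]$ for the indicator function of $g+P$. The conditions on $\kappa$ say exactly that $q:=r-s+e\ge0$ and
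$$\kappa=(s-e)\bigl([0]+[c]\bigr)+\sum_{j=1}^q\bigl([a_j]+[c-a_j]\bigr)$$
for some $a_1,\dots,a_q\in G$.

Take generators $y_1,\dots,y_s$ with $y_i^p=1$, together with the other variables occurring in the relevant row below, each with $p$-th power zero. Assign the degrees
$$\deg y_i=b_i,\quad\deg x_i=\deg z=c,\quad\deg u_j=a_j,\quad\deg v_j=c-a_j,$$
and put $\sigma=\sum_{j=1}^qu_j\,dv_j$.

| Type | $e$ | Form | Normalization |
|---|---|---|---|
| $H$ | 0 | $\omega=d\bigl(\sum_{i=1}^sx_i\theta_i+\sigma\bigr)$ | |
| $H$ | 1 | $\omega=d\bigl(y_1\theta_\lambda+\sum_{i=3}^sx_i\theta_i+\sigma\bigr)$ | $c=b_1$, $\lambda=b_2+\sum_{i>2}\lambda_ib_i$, $\ell=k\,c\wedge\lambda$ |
| $K$ | 0 | $\alpha=dz+\sum_{i=1}^sx_i\theta_i+\sigma$ | |
| $K$ | 1 | $\alpha=\theta_\lambda+\sum_{i=2}^sx_i\theta_i+\sigma$ | $c=0$, $\lambda=b_1+\sum_{i>1}\lambda_ib_i$, $\ell=k\lambda$ |

The normalizations can be achieved by choosing the basis of $P$ suitably. There are $2r$ variables in type $H$ and $2r+1$ in type $K$. Each form is homogeneous of degree $c$. Evaluating at $0$ shows that it defines a structure with the prescribed datum.

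So isomorphism classes of graded pairs correspond bijectively to data. For $G=0$ there is only one datum of each type. This recovers the known fact that every structure is isomorphic to the standard one. Proposition 2.2 therefore identifies isomorphism classes of graded pairs with isomorphism classes of gradings on $L$. **This proves Theorem A.** ∎

### Fine gradings

In each row of the table, take the grading group to be
$$U=P\oplus\mathbb Z^{r+1-s}.$$
The free summand has basis $c,a_1,\dots,a_{r-s}$ if $e=0$, and basis $a_1,\dots,a_{r+1-s}$ if $e=1$. Call the resulting gradings *models*.

The degrees of the variables generate $U$, so each model embeds $D(U)$ in $\mathbf S$. By the normal forms, every grading is isomorphic to one induced from a model. Thus every diagonalizable subgroup scheme is conjugate into the subgroup scheme of a model.

Suppose that a model with group $U$ is isomorphic to the grading induced from a model with group $U'$ by a homomorphism $f:U'\to U$. Then $f$ is surjective, so $r+1-s'\ge r+1-s$. On the other hand, every $U$-homogeneous unit has a $U'$-homogeneous component that is a unit. So $f(P')=P$, and $s'\ge s$. Hence $s=s'$. Now $f$ is a surjection between isomorphic finitely generated abelian groups, so it is bijective.

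The models therefore give exactly the maximal diagonalizable subgroup schemes. By Theorem A, two models are equivalent if and only if an isomorphism $U\to U'$ matches their data. In particular, $s$ and $e$ are invariants.

For $e=0$ there is one model for each $0\le s\le r$.

For $e=1$, an equivalence gives an isomorphism $P\to P'$ matching $(c,\ell)$. Conversely, any such isomorphism, extended by $a_j\mapsto a_j'$, matches the whole data.

- In type $K$, we obtain the lines in $P_k$ modulo $\mathrm{GL}(P)$, for $1\le s\le r+1$.
- In type $H$, we have $2\le s\le r+1$, and $\mathrm{GL}(P)$ is transitive on the nonzero $c\in P$. The stabilizer of $c$ acts on $c\wedge P_k\cong(P/\langle c\rangle)_k$ through the whole of $\mathrm{GL}_{s-1}(\mathbb F_p)$.

**This proves Theorem B.** ∎

For $H(2;\underline1)^{(2)}$ we recover the three fine gradings of [BK], with groups $\mathbb Z^2$, $\mathbb Z_p\times\mathbb Z$ and $\mathbb Z_p^2$. The smallest infinite family consists of $\mathbb Z_p^2$-gradings on $K(3;\underline1)^{(1)}$. It is given by the forms $\theta_1+(\mu+x)\theta_2$ with $\mu\in k$.

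## 5. Proof of Theorem C

Now $p$ is any prime allowed in Theorem C. Let $\mathcal G$ be the split adjoint group of type $X$ over $\mathbb Z$, let $\Delta$ be its group of diagram automorphisms, and put $\mathcal A=\mathcal G\rtimes\Delta$. Then
$$\mathbf{Aut}(L_k)=\mathcal A_k.$$
Steinberg [St1] determined the points of this group scheme, and its smoothness in all characteristics is proved in [KY]. Fix a closed embedding $\mathcal A\subseteq\mathrm{GL}(M)$ over $\mathbb Z$.

Let $\mathfrak o_0$ be the ring of Witt vectors of $k$, and let $\bar F$ be an algebraic closure of its fraction field. By [E], extension of algebraically closed fields of characteristic zero induces a bijection on isomorphism classes of $G$-gradings. Comparing both fields with $\bar{\mathbb Q}$, we may replace $\mathbb C$ by $\bar F$.

Below, $F\subset\bar F$ denotes a sufficiently large finite extension of $\operatorname{Frac}\mathfrak o_0$. Its ring of integers $\mathfrak o$ is complete, with uniformizer $\varpi$ and residue field $k$.

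Regard $D(G)$ as a group scheme over $\mathbb Z$. The functor $\mathcal H=\operatorname{Hom}(D(G),\mathcal A)$ is a smooth scheme, and the map $\mathcal A\times\mathcal H\to\mathcal H\times\mathcal H$, $(a,\rho)\mapsto(a\rho a^{-1},\rho)$, is smooth [SGA3, XI, 4.2 and 5.1]. With Hensel's lemma, this gives three facts.

- **(R1)** Every homomorphism over $k$ lifts to $\mathfrak o_0$.
- **(R2)** Homomorphisms over $\mathfrak o$ with conjugate reductions are $\mathcal A(\mathfrak o)$-conjugate.
- **(R3)** Conjugacy classes in $\mathcal H_k$ are open. Hence the members of a family parametrized by $\mathbb A^1_k$ are all conjugate.

Define $\Lambda_G$ by lifting to $\mathfrak o_0$ and extending scalars to $\bar F$. It is well defined by (R1) and (R2). It is compatible with homomorphisms $G\to G'$, and it preserves the set of weights on $M$.

### Injectivity

Let $\rho,\rho'$ be homomorphisms over $\mathfrak o$ that are conjugate under $\mathcal A(F)$. By the Cartan decomposition, every element of $\mathcal A(F)$ lies in $\mathcal A(\mathfrak o)\nu(\varpi)\mathcal A(\mathfrak o)$ for some cocharacter $\nu$ of the split maximal torus. So we may assume
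$$\rho'=\nu(\varpi)\rho\,\nu(\varpi)^{-1}.$$

Write both homomorphisms as block matrices for the $\nu$-weight decomposition of $M$, with entries in $\mathfrak o[G]$. Then $\rho'_{ij}=\varpi^{i-j}\rho_{ij}$. The reductions therefore satisfy
$$\bar\rho_{ij}=0\ \ (i<j),\qquad\bar\rho'_{ij}=0\ \ (i>j),\qquad\bar\rho_{ii}=\bar\rho'_{ii}.$$
So the families $\nu(t)\bar\rho\,\nu(t)^{-1}$ and $\nu(t)^{-1}\bar\rho'\nu(t)$ extend to $t=0$ and take the same value there. By (R3), $\bar\rho$ and $\bar\rho'$ are conjugate.

### The image

Suppose that $G$ has no $p$-torsion, and let $\rho$ be a homomorphism over $F$. Finite quotients of order prime to $p$ separate the elements of $G$. So there is a finite subgroup $\Sigma\subset\operatorname{Hom}(G,\mathfrak o_0^\times)$, of order prime to $p$, that separates the weights of $\rho$ on $M$.

After enlarging $F$ and conjugating, we may assume $\rho(\Sigma)\subset\mathcal A(\mathfrak o)$. This is the argument of Larsen and Serre [La, Se], which we recall. The finite group $\rho(\Sigma)$ fixes a point of the Bruhat–Tits building of $\mathcal G_F$ [Ti, §2], and hence the barycentre of a facet. After conjugation, this barycentre is a rational point of the standard apartment. Over a sufficiently ramified extension, it becomes a translate of the origin by an element of the split torus. The stabilizer of the origin in $\mathcal A(F)$ is $\mathcal A(\mathfrak o)$.

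The projection onto the weight space of a weight $g$ is
$$|\Sigma|^{-1}\sum_{\chi\in\Sigma}\chi(g)^{-1}\rho(\chi),$$
which is now integral. So $\rho$ extends over $\mathfrak o$ to a homomorphism into $\mathrm{GL}(M)$. It factors through $\mathcal A$, because $\mathfrak o[G]\subset F[G]$. By (R2), its class is the image under $\Lambda_G$ of the class of its reduction.

Thus $\Lambda_G$ is bijective when $G$ has no $p$-torsion.

When the automorphism group scheme is smooth, the universal group of a fine grading has no $p$-torsion [EK2, Proposition 2.1]. Every grading is induced from a fine one, so **part 1 follows**.

### Maximality

Call a diagonalizable subgroup $Q\subset\mathcal A(\bar F)$ *tame* if $p\nmid|Q/Q^\circ|$, that is, if its character group has no $p$-torsion.

A homomorphism from $D(G)$ is a closed embedding exactly when its weights on $M$ generate $G$, and $\Lambda$ preserves this property. Inclusions of subgroups up to conjugacy are expressed by homomorphisms of grading groups, with which $\Lambda$ is compatible. So the results above identify the conjugacy classes of maximal diagonalizable subgroup schemes of $\mathcal A_k$ with those of maximal *tame* subgroups of $\mathcal A(\bar F)$.

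It remains to decide when a maximal tame subgroup is maximal diagonalizable. The next lemma is related to known results on component groups of centralizers; see [BCT, §3].

**Lemma 5.1.** Let $Q$ be tame. Let $x\in\mathcal G(\bar F)$ have $p$-power order and centralize $Q$. Then $x$ lies in a torus centralizing $Q$.

*Proof.* Write $Q=Q^\circ\times\langle g_1\rangle\times\dots\times\langle g_n\rangle$, where $g_i$ has order $m_i$ prime to $p$. Put
$$C_0=C_{\mathcal G}(Q^\circ),\qquad C_i=C_{C_{i-1}}(g_i)^\circ.$$
The group $C_0$ is connected and contains $x$. We show by induction that $x\in C_i$ for all $i$.

Suppose $x\in C_{i-1}$. Conjugation by $xg_i$ is a semisimple automorphism of $C_{i-1}$. It therefore stabilizes a Borel subgroup and a maximal torus $S$ of that subgroup [St2, Theorem 7.5]. Both $x$ and $g_i$ are powers of $xg_i$, so both stabilize this pair. As $x$ is a semisimple element of the connected group $C_{i-1}$, it follows that $x\in S$.

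The image of the homomorphism
$$S\to S,\qquad t\mapsto\prod_{j=0}^{m_i-1}g_i^jtg_i^{-j},$$
is connected, centralizes $g_i$, and contains $x^{m_i}$. So $x^{m_i}\in C_i$, and hence $x\in C_i$.

Finally, $x$ is a semisimple element of the connected group $C_n$, so it lies in a torus of $C_n$. ∎

Let $Q$ be maximal tame, and let $Q'\supseteq Q$ be maximal diagonalizable. The preimage in $Q'$ of the prime-to-$p$ part of $Q'/Q'^\circ$ is tame and contains $Q$, so it equals $Q$. Hence $Q'=Q\times Q_p$ for a finite $p$-group $Q_p$.

By Lemma 5.1, any $x\in Q_p\cap\mathcal G(\bar F)$ lies in a torus centralizing $Q$. The product of this torus with $Q$ is tame, so $x\in Q$, and thus $x=1$. Therefore **$Q_p$ embeds in $\Delta$**.

If $(X,p)\ne(E_6,2)$, then $p\nmid|\Delta|$, and so $Q=Q'$. This gives the bijection in part 2. Weyl groups are preserved because $\Lambda_U$ is injective and $\operatorname{Aut}(U)$-equivariant. **Part 2 follows.**

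### Type E

We use the following facts from the classification in characteristic zero ([DV, Y, E]; see [EK1, §6.6] and [DE] for the lists). Each algebra has 14 fine gradings. One is the Cartan grading. Those whose universal group has nontrivial torsion of odd order have these groups, with one grading for each:

- $E_6$: $\ \mathbb Z^2\times\mathbb Z_3^2,\quad\mathbb Z_3^4,\quad\mathbb Z_2\times\mathbb Z_3^3,\quad\mathbb Z_2^3\times\mathbb Z_3^2$;
- $E_7$: $\ \mathbb Z\times\mathbb Z_3^3,\quad\mathbb Z_2^2\times\mathbb Z_3^3$;
- $E_8$: $\ \mathbb Z^2\times\mathbb Z_3^3,\quad\mathbb Z_3^5,\quad\mathbb Z_6^3,\quad\mathbb Z_5^3$.

For all the others, the torsion subgroup is a nontrivial 2-group. For $E_6$, the 2-primary torsion has order exactly two only for the groups $\mathbb Z^4\times\mathbb Z_2$ and $\mathbb Z_2\times\mathbb Z_3^3$.

Part 2 now gives every entry of the table except $(E_6,2)$. In that case $|Q_p|\le2$. If $|Q_p|=2$, then $Q$ is either a four-dimensional torus or an elementary abelian subgroup of order 27 in $\mathcal G(\bar F)$.

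Neither is maximal tame. The first lies in a six-dimensional torus. The second lies in a larger elementary abelian 3-subgroup, because the maximal ones in the adjoint group $E_6$ have rank 4 or 6 [Gr; AGMV, §8].

So $Q=Q'$ in this case too. The three universal groups without 2-torsion are those stated in part 3. **This proves Theorem C.** ∎
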